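\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathbf{I}}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Very strong spatial mixing and zeros]{A short proof that very strong
spatial mixing implies zero-freeness for the hard-core model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peters, Regts and Reppekus recently showed that very strong spatial mixing of the
hard-core model at $\lambda>0$, on a family of bounded degree graphs, keeps the zeros
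of the multivariate partition function uniformly away from $\lambda$. We give a short
elementary proof of their theorem, which also provides an explicit zero-free radius.

The proof attaches one real weight to each vertex of the tree of self avoiding walks.
The inequality $\prod(1+t_i)\ge 1+\sum t_i$ shows that the weights are bounded, and the
inequality $\prod(1-t_i)\ge 1-\sum t_i$ shows that they control complex perturbations.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph and let $\mathcal I_G$ be the set of its independent
sets. In the \emph{hard-core model} at \emph{fugacity} $\lambda>0$ one draws a random
set $\I\in\mathcal I_G$, with $\Pr[\I=I]$ proportional to $\lambda^{|I|}$. The
normalising constant $Z_G(\lambda)$ is the value at $(\lambda,\dots,\lambda)$ of the
\emph{partition function}
\[
Z_G(z):=\sum_{I\in\mathcal I_G}\prod_{u\in I}z_u,\qquad z\in\mathbb C^V.
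\]

On graphs of bounded degree, $Z_G(\lambda)$ can be approximated deterministically by
exploiting either decay of correlations \cite{Weitz} or absence of complex zeros
\cite{Barvinok,PatelRegts}, and one would like to pass from each property to the other.
Regts \cite{Regts} derived strong spatial mixing from absence of zeros near
$[0,\lambda]$. In the other direction, the contraction estimates used to prove decay of
correlations are known to exclude zeros as well \cite{PetersRegts,LSS,ShaoSun,CSS}.
Peters, Regts and Reppekus showed that no contraction estimate has to be assumed. It is
enough that correlations decay exponentially on trees of self avoiding walks, a property
they call \emph{very strong spatial mixing} (VSSM).

\begin{main}[Peters, Regts and Reppekus \cite{PRR}]
Suppose that a family $\mathcal G$ of bounded degree graphs satisfies VSSM at
$\lambda>0$. Then the univariate polynomials $Z_G$, $G\in\mathcal G$, have a common
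zero-free neighbourhood of $\lambda$ in $\mathbb C$.
\end{main}

The purpose of this paper is to give a simpler, self-contained proof. In
Section~\ref{ssec:defs} we state the theorem in its multivariate form, and in
Section~\ref{ssec:si} a consequence of the proof for spectral independence.
Section~\ref{ssec:approach} describes the argument and its relation to earlier work.

\subsection{Definitions and main result}\label{ssec:defs}

Let $H$ be a graph, $v$ a vertex of $H$, and $N[v]$ the set consisting of $v$ and its
neighbours. The \emph{occupation ratio} at $v$ is
\[
R_{H,v}(z):=\frac{z_v\,Z_{H\setminus N[v]}(z)}{Z_{H-v}(z)},
\]
so that $R_{H,v}(\lambda)=\Pr[v\in\I]/\Pr[v\notin\I]$. The empty graph has partition
function $1$.

Each graph $G$ comes with a fixed ordering of its vertices, inherited by its induced
subgraphs. Let $X_G$ be the finite set of pairs $x=(H,v)$ in which $H$ is an induced
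subgraph of $G$ and $v\in V(H)$. The next construction goes back to
\cite{ScottSokal,Weitz}; we use the version in \cite[Definition~1]{PRR}, see also
\cite{Bencs}.

\begin{defn}\label{def:tree}
Let $x=(H,v)\in X_G$, let $v_1<\dots<v_d$ be the neighbours of $v$ in $H$, and put
$H_i:=H\setminus\{v,v_1,\dots,v_{i-1}\}$. The \emph{children} of $x$ are the pairs
$(H_i,v_i)$, $1\le i\le d$, and we write $y\prec x$ if $y$ is a child of $x$. The
\emph{tree of self avoiding walks} $T_x$ consists of the root $v$, joined to the roots
of disjoint copies of the trees $T_y$, $y\prec x$.
\end{defn}

For a tree $T$ with root $v$, a \emph{boundary condition at distance $n\ge1$} is a map
$\sigma$ from the set of vertices at distance $n$ from $v$ to $\{0,1\}$. Writing
$\I\sim\sigma$ for the event that the indicator function of $\I$ extends $\sigma$, we
set
\[
R_{(T,\sigma),v}(\lambda):=
\frac{\Pr[v\in\I\mid\I\sim\sigma]}{\Pr[v\notin\I\mid\I\sim\sigma]}.
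\]
This is well defined, since $\sigma^{-1}(1)$ is an independent set not containing $v$.

\begin{defn}[{\cite[Definition~4]{PRR}}]
A family $\mathcal G$ satisfies \emph{VSSM} at $\lambda>0$, with constants $C>0$ and
$\alpha\in[0,1)$, if
\[
|R_{(T_x,\sigma),v}(\lambda)-R_{(T_x,\tau),v}(\lambda)|\le C\alpha^n
\]
whenever $G\in\mathcal G$, $x=(H,v)\in X_G$, $n\ge1$, and $\sigma,\tau$ are boundary
conditions on $T_x$ at distance $n$.
\end{defn}

We prove the multivariate statement \cite[Theorem~8]{PRR}, with an explicit radius.
The Main Theorem is the case in which all $z_u$ are equal.

\begin{thm}\label{thm:main}
Let $\mathcal G$ be a family of graphs of maximum degree at most $\Delta$ that
satisfies VSSM at $\lambda>0$ with constants $C$ and $\alpha$. Put
\[
M:=\exp\left(\frac{C\alpha\,(1+\lambda)^{\Delta}}{(1-\alpha)\lambda}\right).
\]
If $G=(V,E)\in\mathcal G$ and $z\in\mathbb C^V$ satisfies
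$|z_u-\lambda|\le\lambda/(4M^2)$ for all $u\in V$, then $Z_G(z)\neq0$.
\end{thm}

\subsection{Spectral independence}\label{ssec:si}

The \emph{influence matrix} of the hard-core model on a graph $H$ has zero diagonal
and off-diagonal entries
\[
\Psi_H(v,u):=\Pr[u\in\I\mid v\in\I]-\Pr[u\in\I\mid v\notin\I].
\]
A uniform bound on its largest eigenvalue, for all induced subgraphs of the graphs in a
family, is called \emph{spectral independence} \cite{ALO}. In
\cite[Corollary~11]{PRR} this is deduced from VSSM by way of zero-freeness. Here it
follows from the real half of the proof.

\begin{cor}\label{cor:si}
In the setting of Theorem~\ref{thm:main}, let $H$ be an induced subgraph of a graph in
$\mathcal G$. Then $\sum_u|\Psi_H(v,u)|\le M-1$ for every $v\in V(H)$. In particular,
all eigenvalues of $\Psi_H$ have modulus at most $M-1$.
\end{cor}

\subsection{Proof approach}\label{ssec:approach}

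As in \cite{LSS,PRR}, we show by induction that the complex ratios stay close to the
real ones, and so avoid $-1$. The obstacle is that a single step of the recursion for
the ratios may enlarge errors. In \cite{PRR} this is overcome by showing that a block
of many steps contracts, uniformly in its inputs. For this the block is written, in each
variable, as a composition of M\"obius transformations. These are conjugated to affine
maps along an auxiliary orbit, whose existence and stability come from the Poincar\'e
metric. A compactness argument then gives the radius.

We use single steps only, and allow the error to depend on the vertex of the tree. Let
$P$ be the absolute value of the linearised recursion, acting on relative errors. The
weight $h=\sum_{n\ge0}P^n\one$ satisfies $Ph=h-\one$. So if the relative errors are at
most a small multiple of $h$, then one step leaves room both for the perturbation of
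$\lambda$ and for the quadratic terms, provided that $h$ is bounded. To bound $h$ we
truncate the tree at depth $n$. This creates a relative error of exactly $1$ at every
vertex of that depth. These errors all have the same sign, so they reach the root
without cancellation, and there VSSM says that their total effect is small.

Several ingredients have precedents. The entries of $P^n\one$ are the sums of absolute
influences on trees studied in \cite{CLV}, following \cite{ALO}. The use of spatial
mixing to compare products along a path up to a bounded factor appears in
\cite[Section~5]{ALO} and \cite[Corollary~17]{PRR}. Summing the powers of an operator
to get a norm in which it contracts is standard, and weights obtained by differentiating
the hard-core recursion are used in \cite{EHSVY} for path coupling and in \cite{HSV}
for decay of correlations. Finally, Proposition~\ref{prop:complex} below is close in
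spirit to the recent theorem of Shao and Shi \cite{ShaoShi} that coupling independence
implies zero-freeness for Potts and Holant models; see \cite[Appendix~A]{CJMYZ} for the
link between coupling independence and influences on trees. None of these results is
used in our proof.

Section~\ref{sec:prelim} recalls the recursion, Section~\ref{sec:weight} bounds $h$,
and Section~\ref{sec:proof} carries out the induction. Section~\ref{sec:conclusion}
records two variations.

\section{Preliminaries on occupation ratios}\label{sec:prelim}

From now on we fix a graph $G=(V,E)$ and $\lambda>0$, and write $R_x=R_{H,v}$ for
$x=(H,v)\in X_G$. Operations on functions on $X_G$, and inequalities between them, are
pointwise. We begin with the usual recursion.

\begin{lem}\label{lem:recursion}
Let $x=(H,v)\in X_G$ and $z\in\mathbb C^V$. If $Z_{H'}(z)\ne0$ for every proper induced
subgraph $H'$ of $H$, then
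\begin{equation}\label{eq:recursion}
Z_H(z)=(1+R_x(z))\,Z_{H-v}(z)
\qquad\text{and}\qquad
R_x(z)=\frac{z_v}{\prod_{y\prec x}(1+R_y(z))}.
\end{equation}
\end{lem}

\begin{proof}
The first identity restates $Z_H=Z_{H-v}+z_vZ_{H\setminus N[v]}$. In the notation of
Definition~\ref{def:tree}, telescoping gives
$R_x=z_v\prod_{i=1}^d Z_{H_i-v_i}/Z_{H_i}$. Applying the first identity to each factor
gives the second.
\end{proof}

Put $r(x):=R_x(\lambda)>0$, and define the \emph{truncated ratios} $r_n$ by
\begin{equation}\label{eq:truncated}
r_0(x):=0,\qquad
r_n(x):=\frac{\lambda}{\prod_{y\prec x}(1+r_{n-1}(y))}\quad(n\ge1).
\end{equation}
VSSM and the degree bound enter the proof only through the next lemma.

\begin{lem}\label{lem:vssm}
In the setting of Theorem~\ref{thm:main}, let $G\in\mathcal G$ and put
$\gamma_n:=C\alpha^n(1+\lambda)^\Delta/\lambda$. Then for all $n\ge1$,
\begin{equation}\label{eq:decay}
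|r_n-r|\le\gamma_n\min(r_n,r).
\end{equation}
\end{lem}

\begin{proof}
Let $x=(H,v)$. Partition functions multiply over components, so the ratio at the root
of a tree equals $\lambda/\prod_i(1+R_i)$, where the $R_i$ are the root ratios of the
subtrees attached to it. By induction, $r(x)$ is therefore the root ratio of $T_x$, and
$r_n(x)$ is the root ratio after all vertices at distance at least $n$ from the root
are deleted. Thus $r_n(x)=R_{(T_x,\tau),v}(\lambda)$ for the boundary condition
$\tau\equiv0$ at distance $n$. For the hard-core model on $T_x$ we also have
\[
r(x)=\sum_\sigma\frac{\Pr[v\in\I,\ \I\sim\sigma]}{\Pr[v\notin\I]}
=\sum_\sigma\Pr[\I\sim\sigma\mid v\notin\I]\;R_{(T_x,\sigma),v}(\lambda),
\]
where $\sigma$ runs over the boundary conditions at distance $n$. This is a convex
combination, so VSSM gives $|r_n(x)-r(x)|\le C\alpha^n$. Finally, all values of $r$ and
$r_{n-1}$ lie in $[0,\lambda]$, so \eqref{eq:recursion} and \eqref{eq:truncated} give
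$\min(r_n,r)\ge\lambda(1+\lambda)^{-\Delta}$.
\end{proof}

\section{The linearised recursion}\label{sec:weight}

For $f\colon X_G\to\mathbb R$ define
\[
(Pf)(x):=\sum_{y\prec x}\frac{r(y)}{1+r(y)}\,f(y).
\]
The linear operator $P$ preserves inequalities. It is nilpotent, because passing to a
child removes at least one vertex. Writing $\one$ for the constant function $1$, we can
therefore define
\begin{equation}\label{eq:h}
h:=\sum_{n\ge0}P^n\one,\qquad\text{so that}\qquad h\ge\one\quad\text{and}\quad Ph=h-\one.
\end{equation}

\begin{prop}\label{prop:real}
If \eqref{eq:decay} holds for all $n\ge1$, for some numbers $\gamma_n\ge0$, then
$h\le\prod_{n\ge1}(1+\gamma_n)$.
\end{prop}

\begin{proof}
Let $e_n:=|r_n-r|/r$, so that $e_0=\one$. The map taking $r_{n-1}$ to $r_n$ in
\eqref{eq:truncated} reverses inequalities and fixes $r$. Since $r_0\le r$, we have
$r_n\le r$ for even $n$ and $r_n\ge r$ for odd $n$.

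Given $n\ge1$, we may thus name the two functions $r_{n-1}$ and $r$ as $a$ and $b$, in
such a way that $a\le b$ everywhere. Dividing the larger of $r_n(x)$ and $r(x)$ by the
smaller, we get
\[
\frac{|r_n(x)-r(x)|}{\min(r_n(x),r(x))}
=\prod_{y\prec x}\left(1+\frac{b(y)-a(y)}{1+a(y)}\right)-1
\ge\sum_{y\prec x}\frac{b(y)-a(y)}{1+r(y)}
=(Pe_{n-1})(x).
\]
Here we used $\prod(1+t_i)\ge1+\sum t_i$ for $t_i\ge0$, and $a\le r$. By
\eqref{eq:decay} the left-hand side is at most $\gamma_n$. It is also at most
$(1+\gamma_n)e_n(x)$, because \eqref{eq:decay} gives $r\le(1+\gamma_n)\min(r_n,r)$.
Hence
\[
Pe_{n-1}\le(1+\gamma_n)e_n\qquad\text{and}\qquad Pe_{n-1}\le\gamma_n.
\]
Let $M_n:=\prod_{k=1}^n(1+\gamma_k)$, with $M_0=1$. The first inequality gives
$P^n\one\le M_ne_n$ for all $n\ge0$, by induction. The second then gives, for $n\ge1$,
\begin{equation}\label{eq:level}
P^n\one\le M_{n-1}\,Pe_{n-1}\le M_{n-1}\gamma_n=M_n-M_{n-1}.
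\end{equation}
Summing over $n$ yields $h\le\lim_{n\to\infty}M_n$.
\end{proof}

For the numbers $\gamma_n$ of Lemma~\ref{lem:vssm} we have
$\prod_{n\ge1}(1+\gamma_n)\le\exp\big(\sum_{n\ge1}\gamma_n\big)=M$. In the setting of
Theorem~\ref{thm:main} we have therefore shown that
\begin{equation}\label{eq:bounded}
h\le M\qquad\text{for every }G\in\mathcal G.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to turn a bound on $h$ into a zero-free polydisc.

\begin{prop}\label{prop:complex}
Suppose that $h\le K$ for some $K\ge1$, and put $\eta:=1/(4K^2)$. If
$z\in\mathbb C^V$ satisfies $|z_u-\lambda|\le\eta\lambda$ for all $u\in V$, then
$Z_G(z)\ne0$.
\end{prop}

\begin{proof}
We prove by induction on $|V(H)|$ that every induced subgraph $H$ of $G$ satisfies
\begin{itemize}
\item[(i)] $Z_H(z)\neq0$, and
\item[(ii)] $|R_x(z)/r(x)-1|\le2\eta h(x)$ for all $x=(H,v)$ with $v\in V(H)$.
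\end{itemize}
This is clear for the empty graph. Let $H$ be nonempty, let $x=(H,v)$, and put
$\delta:=2\eta h(x)$. Note that $\delta^2\le4\eta^2K^2=\eta\le1/4$. By (i) for smaller
graphs, Lemma~\ref{lem:recursion} applies and gives
\[
\frac{R_x(z)}{r(x)}=\frac{1+t_0}{\prod_{y\prec x}(1+t_y)},
\qquad\text{where}\quad
t_0:=\frac{z_v-\lambda}{\lambda},\quad
t_y:=\frac{R_y(z)-r(y)}{1+r(y)}.
\]
By (ii) for the children of $x$, and by \eqref{eq:h},
\[
s:=|t_0|+\sum_{y\prec x}|t_y|\le\eta+2\eta\,(Ph)(x)=\delta-\eta\le\delta-\delta^2.
\]
As a power series in $t_0$ and the $t_y$, the quotient $(1+t_0)/\prod_y(1+t_y)$ has
constant term $1$ and all coefficients in $\{0,\pm1\}$. Using this, then
$\prod(1-|t_i|)\ge1-\sum|t_i|$, and finally $s\le\delta-\delta^2\le\delta<1$, we obtain
\[
\left|\frac{R_x(z)}{r(x)}-1\right|
\le\frac{1}{(1-|t_0|)\prod_{y\prec x}(1-|t_y|)}-1
\le\frac{s}{1-s}\le\frac{\delta-\delta^2}{1-\delta}=\delta.
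\]
This proves (ii). As $\delta\le1/2$ and $r(x)>0$, the ratio $R_x(z)$ has positive real
part. Hence $Z_H(z)=(1+R_x(z))Z_{H-v}(z)\ne0$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:bounded}, Proposition~\ref{prop:complex} applies to every
$G\in\mathcal G$ with $K=M$.
\end{proof}

The corollary needs only \eqref{eq:bounded}, together with the description of
influences as derivatives used in \cite{CLV}.

\begin{proof}[Proof of Corollary~\ref{cor:si}]
For $x=(H,v)$ let $D(x):=\sum_{u}|\partial\log R_x/\partial\log z_u|$, evaluated at
$z=(\lambda,\dots,\lambda)$. By the definition of $R_x$, the derivative equals $1$ for
$u=v$ and $\Psi_H(v,u)$ for the other $u\in V(H)$. So $D(x)=1+\sum_u|\Psi_H(v,u)|$.
Logarithmic differentiation of the second identity in \eqref{eq:recursion} gives
$D\le\one+PD$. Iterating this, we find $D\le h\le M$.
\end{proof}

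\section{Concluding remarks}\label{sec:conclusion}

The proof does not use that the decay is exponential. If $C\alpha^n$ is replaced in the
definition of VSSM by any summable sequence $(c_n)$, then Theorem~\ref{thm:main} and
Corollary~\ref{cor:si} hold, with the same proofs, for
$M=\exp\big(\lambda^{-1}(1+\lambda)^\Delta\sum_{n\ge1}c_n\big)$.

The variant for graphs of large girth in \cite[Section~6]{PRR} can also be recovered.
There one assumes only \emph{strong spatial mixing}, that is, the bound $C\alpha^n$ for
boundary conditions at distance $n$ from $v$ in $H$ itself, rather than in $T_x$. With
$M$ and $\gamma_n$ as in Theorem~\ref{thm:main} and Lemma~\ref{lem:vssm}, choose
$N\ge1$ such that $M\gamma_N\le1/2$, and suppose that $G$ has girth at least $2N+2$.
The balls of radius $N$ around $v$ in $H$ and in $T_x$ are then the same rooted tree.
So \eqref{eq:decay}, and with it \eqref{eq:level}, holds for $1\le n\le N$. It follows
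that
\[
h=\sum_{n<N}P^n\one+P^Nh\le M+\tfrac12\max h.
\]
Thus $h\le2M$, and Proposition~\ref{prop:complex} gives the zero-free radius
$\lambda/(16M^2)$.

\end{document}
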